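# Degrees of freedom after model search: sharp estimation rates without orthogonality or continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibshirani computed the degrees of freedom of best subset selection for orthogonal designs and extended Stein's formula to certain discontinuous fits. These formulas and their later generalizations involve the unknown mean. We give observable counterparts with no assumption on the design, the mean, or the continuity of the fit. For every measurable procedure, the prediction error of the fitted vector can be estimated with relative mean squared error $O(n^{-1/4})$, and this rate is optimal. For best subset selection with any design, one refit estimates the realized degrees of freedom with mean absolute error $O(n^{5/6})$, and $O(\log n)$ refits attain the minimax rate in $L^q$ for every $q>3$. In contrast, the expected degrees of freedom cannot be estimated with error $o(n)$ for general designs.

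## 1. Setting and previous results

Let $Y=\mu+\varepsilon$, where $\varepsilon\sim N(0,I_n)$, $n\ge2$, and $\mu\in\mathbb R^n$ is unknown. Any other known noise variance reduces to this case by scaling. For a Borel procedure $f:\mathbb R^n\to\mathbb R^n$ with residual $r(y)=y-f(y)$, define the *realized degrees of freedom*
$$T=n-\langle r(Y),\varepsilon\rangle .$$
Its expectation is the usual $\mathrm{df}(\mu)=\sum_i\operatorname{Cov}(f_i(Y),Y_i)$. The prediction error of the fitted vector on a fresh response is
$$\mathrm{Err}=n+|f(Y)-\mu|^2=|r(Y)|^2+2T+(|\varepsilon|^2-n).\tag{1}$$
The last term has mean zero and variance $2n$. So estimating $T$ and estimating $\mathrm{Err}$ are equivalent up to $O(\sqrt n)$.

Best subset selection is $f(y)=X\hat\beta$, where $\hat\beta$ minimizes $\frac12|y-X\beta|^2+\lambda\|\beta\|_0$ over $\mathbb R^p$. For $X^\top X=I$, the main theorem of Tibshirani [13] is
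$$\mathrm{df}(\mu)=\mathbb E\|\hat\beta\|_0+\sqrt{2\lambda}\sum_{i=1}^p\Big[\phi\big(\sqrt{2\lambda}-(X^\top\mu)_i\big)+\phi\big(\sqrt{2\lambda}+(X^\top\mu)_i\big)\Big],\tag{2}$$
where $\phi$ denotes the standard normal density in any dimension. The second term is the *search degrees of freedom*. The strongest related results known to me are as follows.

* **Smooth procedures.** Stein [11] showed that $\operatorname{div}f(Y)$ is unbiased for df. Bellec and Zhang [1] proved $\mathbb E(\operatorname{div}f-T)^2=\mathbb E[|r|^2+\operatorname{tr}((\nabla r)^2)]$. This requires Sobolev regularity, which excludes subset selection.
* **Identities with jumps.** Extending [13], Mikkelsen and Hansen [8] express df for piecewise Lipschitz fits through surface integrals that depend on $\mu$. Hansen and Sokol [6] treat metric projections. Tibshirani and Rosset [14] deduce that the search degrees of freedom of best subset selection is nonnegative for every design. The estimator proposed for it in [8] rests on an approximation that is exact for orthogonal designs.
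* **Consistent estimates.** Deledalle, Peyré and Fadili [4] treat hard thresholding, which is the orthogonal case. Tian [12] estimates $\mathbb E\,\mathrm{Err}/n$ with mean squared error $O(n^{-1/2})$. That result assumes that the selected models approximate $\mu$ well and have size at most $k$, with $k^2\log p=O(\sqrt n)$.
* **Added noise.** Perturbation estimates go back to Breiman [2] and Ye [15]. The coupled bootstrap [9] is unbiased for any $f$, but for its risk at an inflated noise level. Antithetic versions [7, 3] reduce the variance due to the randomization.

To my knowledge, no earlier result gives consistency uniformly over all designs and means, even for best subset selection.

## 2. New results

A *statistic* may depend on $f$ and may be randomized, but it does not depend on $\mu$. The constants $c,C>0$ are absolute unless they carry subscripts. We write $\|\cdot\|_q$ for the $L^q$ norm under $\mathbb P_\mu$.

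**Theorem 1 (every procedure).**

(a) For every Borel $f$ there is a Borel function $D$ such that
$$\mathbb E_\mu(D(Y)-T)^2\le 9\,n^{-1/4}\,\mathbb E_\mu\mathrm{Err}^2\qquad\text{for all }\mu\in\mathbb R^n .$$

(b) For all large $n$ there is a Borel $f$ with bounded residual such that every statistic $D$ satisfies $\mathbb E_\mu(D-T)^2\ge c\,n^{-1/4}\,\mathbb E_\mu\mathrm{Err}^2$ for some $\mu$.

By (1), the statistic $|r(Y)|^2+2D(Y)$ estimates $\mathrm{Err}$ with relative mean squared error $O(n^{-1/4})$, and this rate is also optimal.

Theorem 1(a) is an existence statement. For penalized least squares we give an explicit estimator. Let $\mathrm{pen}:\mathbb R^n\to[0,\infty]$ be lower semicontinuous and not identically infinite. It need not be convex. Let $f(y)$ be a Borel choice of minimizer in
$$V(y)=\min_u\big\{\tfrac12|y-u|^2+\mathrm{pen}(u)\big\}.$$
This covers penalized and constrained best subset selection, and projection onto any nonempty closed set. Put
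$$R=\sqrt{2V},\qquad K=\sqrt n+R(\mu),\qquad S=\sqrt n+R(Y).$$
Draw an independent $W\sim N(0,I_n)$ and set
$$Q_h=\frac{V(Y+\sqrt h\,W)-V(Y)}{\sqrt{1+h}-1}.$$
Computing $Q_h$ takes one refit and uses only its optimal value. For the multiscale version, let $h_j=4^{-j}n^{-2/3}$ and
$$\widetilde U=\max_{1\le j\le\lceil\log_2n\rceil}\big\{Q_{h_j}-20\sqrt j\,2^jn^{1/3}S\big\}.$$
Let $\widehat U$ be the nearest point to $\widetilde U$ in $[-2S\sqrt n,\,2S\sqrt n]$, and put $\widehat T=n-\widehat U$.

**Theorem 2 (every penalty).** The following hold for every such penalty and every $\mu$.

(a) For $0<h\le n^{-1/2}$,
$$|\mathbb E(n-Q_h)-\mathrm{df}|\le CKhn,\qquad \mathbb E|n-Q_h-T|\le CK(hn+h^{-1/2}).$$
In particular, $h=n^{-2/3}$ gives mean absolute error at most $CKn^{1/3}$.

(b) For $t\ge2$,
$$\mathbb P\big(|\widehat T-T|>tKn^{1/3}\big)\le C\,t^{-3}\log t.$$
Moreover,
$$\|\widehat T-T\|_q\le C_qK\cdot\begin{cases}n^{1/3},&1\le q<3,\\ n^{1/3}(\log n)^{2/3},&q=3,\\ \sqrt n\,(n^{-1/2}\log n)^{1/q},&q>3.\end{cases}$$

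Now consider best subset selection. Projecting $Y$ onto the column space of $X$ changes neither the fit nor df. We work in that space, so that $n=\operatorname{rank}X$. The penalty is $\mathrm{pen}(u)=\lambda\min\{\|\beta\|_0:X\beta=u\}$, so $V\le\lambda n$ and
$$\sqrt n\le K\le(1+\sqrt{2\lambda})\sqrt n\qquad\text{for all }X,\ p,\ \mu.\tag{3}$$
Thus $\widehat T-\|\hat\beta\|_0$ is an observable counterpart, for every design, of the search term in (2). Define
$$\mathcal M_q(n)=\sup_X\,\inf_D\,\sup_\mu\|D-T\|_q,$$
where $X$ ranges over all matrices with $n$ rows and rank $n$, and $D$ over all statistics.

**Theorem 3 (best subset selection).** Fix $\lambda>0$. As $n\to\infty$, with constants depending only on $\lambda$ and $q$,
$$\mathcal M_q(n)\asymp n\Big(\frac{\log n}{\sqrt n}\Big)^{1/q}\qquad(3<q<\infty),$$
$$n^{5/6}(\log n)^{1/3}\lesssim\mathcal M_3(n)\lesssim n^{5/6}(\log n)^{2/3},$$
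$$n^{3/4}(\log n)^{1/2}\lesssim\mathcal M_2(n)\lesssim n^{5/6}.$$
For each sufficiently small fixed $\delta>0$, with constants depending on $\lambda$ and $\delta$,
$$\sup_X\,\inf_D\,\sup_\mu\mathbb P_\mu(|D-T|>\delta n)\asymp\frac{\log n}{\sqrt n}.$$
The statistic $\widehat T$ attains all of these upper bounds.

In particular, the $\sqrt n$ accuracy available for Lipschitz fits with residual of order $\sqrt n$ [1] is impossible for best subset selection in general. The last theorem explains why we estimate $T$ rather than its expectation.

**Theorem 4 (df itself cannot be estimated).** Fix $\lambda>0$. For all large $n$ there is an invertible $n\times n$ design with equicorrelated columns for which best subset selection satisfies
$$\inf_D\sup_\mu\mathbb P_\mu\big(|D-\mathrm{df}(\mu)|\ge c_\lambda n\big)\ge c_\lambda .$$

The right side of (2) is $O_\lambda(\sqrt n)$-Lipschitz in $\mu$. For the design in Theorem 4, df changes by order $n$ over a bounded distance.

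**What is not settled.** I do not determine the exact order of $\mathcal M_q$ for $q\le3$. The lower bounds in Theorem 3 use designs with at least exponentially many columns, so better rates may hold when $p$ is restricted.

## 3. Proof of Theorem 1(a)

The key fact is that, under any prior, the posterior covariance is typically much smaller than $n$ in every direction.

**Lemma 1.** Let $\mu$ have a finitely supported prior, and let $\Sigma(y)=\operatorname{Cov}(\mu\mid Y=y)$. Then $\mathbb E\|\Sigma(Y)\|_F^2\le4n^{3/2}$.

This quantity governs the derivative of the minimum mean squared error in the Gaussian channel. In that context, Dytso et al. [5] give the bound $n(n+2)$.

*Proof.* Let $a(y)=\mathbb E[\mu\mid Y=y]$. This function and all its derivatives are bounded, and differentiating Bayes' formula gives $\nabla a=\Sigma$. For fixed $\mu$, put $g_\mu(y)=|a(y)-\mu|^2$. Two Gaussian integrations by parts give
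$$\mathbb E_\mu\big[(|\varepsilon|^2-n)g_\mu(Y)\big]=\mathbb E_\mu\Delta g_\mu(Y)=2\,\mathbb E_\mu\|\Sigma(Y)\|_F^2+2\,\mathbb E_\mu\langle a(Y)-\mu,\Delta a(Y)\rangle .$$
Average over the prior. The last term vanishes on conditioning on $Y$. By Cauchy–Schwarz,
$$2\,\mathbb E\|\Sigma(Y)\|_F^2\le\sqrt{2n}\,\big(\mathbb E|a(Y)-\mu|^4\big)^{1/2}.$$
Finally, $a(Y)-\mu=\varepsilon-\mathbb E[\varepsilon\mid Y]$, so $\mathbb E|a(Y)-\mu|^4\le16\,\mathbb E|\varepsilon|^4\le32n^2$. ∎

Put $b(\mu)=\mathbb E_\mu\mathrm{Err}^2\ge n^2$ and $\Theta=\{\mu:b(\mu)<\infty\}$. There is nothing to prove outside $\Theta$, so assume $\Theta\ne\emptyset$. Since $r(Y)=\varepsilon-(f(Y)-\mu)$,
$$\mathbb E_\mu|r(Y)|^4\le8\big(2n^2+\mathbb E_\mu|f(Y)-\mu|^4\big)\le16\,b(\mu).$$
For a bounded Borel map $a$, let $D_a(y)=n-\langle r(y),y-a(y)\rangle$. Its risk is
$$\rho_\mu(a)=\mathbb E_\mu(D_a-T)^2=\mathbb E_\mu\langle r(Y),a(Y)-\mu\rangle^2.$$
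This is finite for $\mu\in\Theta$ and convex in $a$.

*Bayes risk.* Let $\pi$ be a finitely supported prior on $\Theta$, let $a$ be its posterior mean, and put $\bar b=\int b\,d\pi$. By Cauchy–Schwarz and Lemma 1,
$$\int\rho_\mu(a)\,d\pi=\mathbb E\big[r(Y)^\top\Sigma(Y)\,r(Y)\big]\le(16\bar b)^{1/2}(4n^{3/2})^{1/2}\le8n^{-1/4}\,\bar b.\tag{4}$$
The last step uses $\bar b\ge n^2$.

*Finitely many means.* We use the classical minimax argument. Let $\Theta_0\subset\Theta$ be finite. Consider the set of $x\in\mathbb R^{\Theta_0}$ for which some $a$ satisfies
$$x_\mu\ge\rho_\mu(a)-9n^{-1/4}b(\mu)\quad\text{for all }\mu\in\Theta_0.$$
This set is nonempty and convex. If it missed the orthant $\{x\le0\}$, a separating hyperplane would give a prior $\pi$ on $\Theta_0$ with $\int\rho_\mu(a)\,d\pi\ge9n^{-1/4}\bar b$ for every $a$. That contradicts (4). Hence a single $D_a$ satisfies the claimed bound on all of $\Theta_0$.

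*All means.* Fix $\mu_0\in\Theta$. For $\mu\in\Theta$, let
$$\mathcal C_\mu=\{D\in L^2(\mathbb P_{\mu_0}):\ \mathbb E_\mu(D-T)^2\le9n^{-1/4}b(\mu)\}.$$
The laws $\mathbb P_\mu$ have the same null sets, so $\mathcal C_\mu$ is well defined. It is convex. It is norm closed by Fatou's lemma along an almost everywhere convergent subsequence, and hence weakly closed. The set $\mathcal C_{\mu_0}$ is also bounded, so it is weakly compact. The previous step shows that every finite intersection of these sets is nonempty. Therefore $\bigcap_{\mu\in\Theta}\mathcal C_\mu\neq\emptyset$. ∎

## 4. Proof of Theorem 2

The function $R$ is an infimum of the 1-Lipschitz functions $y\mapsto(|y-u|^2+2\,\mathrm{pen}(u))^{1/2}$, so it is 1-Lipschitz. Also $|r|\le R$. Using $f(y)$ as a candidate in the problem defining $V(z)$ gives
$$V(z)\le V(y)+\langle r(y),z-y\rangle+\tfrac12|z-y|^2.\tag{5}$$

Write $U=\langle r(Y),\varepsilon\rangle=n-T$. The idea is that adding fresh noise changes $V$ almost exactly as dilating the unobserved noise would, and $U$ is the rate of change under that dilation.

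**Lemma 2.** For $0<h\le n^{-1/2}$ we can write $Q_h=U-B_h+N_h$, where:

(i) $B_h\ge-h|\varepsilon|^2/4$ and $\mathbb E|B_h|\le CKhn$.

(ii) $\mathbb EN_h=0$ and
$$|N_h|\le5h^{-1/2}\,\zeta_h\,\big(R(Y)+\tfrac12|\varepsilon|+\tfrac12|W|\big),$$
for a random variable $\zeta_h\ge0$ with $\mathbb P(\zeta_h>z)\le2e^{-z^2}$ for all $z\ge0$.

*Proof.* Let $s=\sqrt{1+h}$, so that $2h/5\le s-1\le h/2$. Define
$$B_h=U-\frac{V(\mu+s\varepsilon)-V(Y)}{s-1},\qquad N_h=\frac{V(Y+\sqrt hW)-V(\mu+s\varepsilon)}{s-1}.$$

(i) Let $\Gamma(z)=\langle r(\mu+z),z\rangle$. Apply (5) to the points $Y$ and $\mu+s\varepsilon$ in both orders:
$$-\tfrac h4|\varepsilon|^2\le B_h\le\Gamma(\varepsilon)-s^{-1}\Gamma(s\varepsilon)+\tfrac h4|\varepsilon|^2 .$$
The lower bound gives $|B_h|\le B_h+h|\varepsilon|^2/2$, and so
$$\mathbb E|B_h|\le\mathbb E\Gamma(\varepsilon)-s^{-1}\mathbb E\Gamma(s\varepsilon)+hn.$$
Since $|\Gamma(z)|\le(R(\mu)+|z|)|z|$, both $\Gamma(\varepsilon)$ and $\Gamma(s\varepsilon)$ have $L^2$ norm at most $CK\sqrt n$. The $\chi^2$ divergence of $N(0,s^2I_n)$ from $N(0,I_n)$ is
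$$(1-h^2)^{-n/2}-1\le e^{nh^2}-1\le2nh^2 .$$
By Cauchy–Schwarz, $|\mathbb E\Gamma(s\varepsilon)-\mathbb E\Gamma(\varepsilon)|\le CKhn$. Replacing $s^{-1}$ by $1$ costs at most $CKh\sqrt n$. This proves (i).

(ii) We use the Maurey–Pisier rotation argument [10]. Let $\varepsilon_t=\varepsilon\cos t+W\sin t$ and $\omega=\arctan\sqrt h$. Then $Y+\sqrt hW=\mu+s\varepsilon_\omega$. Since $\varepsilon_\omega$ and $\varepsilon$ have the same law, $\mathbb EN_h=0$.

For each $t$, the vector $\varepsilon_t$ and its derivative $\dot\varepsilon_t$ are independent standard Gaussians. If $H$ is smooth and $s$-Lipschitz, Jensen's inequality gives, for real $\xi$,
$$\mathbb Ee^{\xi(H(\varepsilon_\omega)-H(\varepsilon))}\le\frac1\omega\int_0^\omega\mathbb Ee^{\xi\omega\langle\nabla H(\varepsilon_t),\dot\varepsilon_t\rangle}\,dt\le e^{\xi^2\omega^2s^2/2}\le e^{\xi^2h}.$$
By uniform approximation, the final bound also holds for $H(z)=R(\mu+sz)$. Chernoff's bound shows that $\zeta_h=|H(\varepsilon_\omega)-H(\varepsilon)|/(2\sqrt h)$ has the stated tail. Finally,
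$$N_h=\frac{H(\varepsilon_\omega)^2-H(\varepsilon)^2}{2(s-1)},\qquad H(\varepsilon_\omega)\le R(Y)+|W|,\qquad H(\varepsilon)\le R(Y)+|\varepsilon|,$$
which gives the bound on $|N_h|$. ∎

Part (a) of the theorem follows, because Cauchy–Schwarz gives $\mathbb E|N_h|\le CKh^{-1/2}$.

For part (b), let $G=\{|\varepsilon|\le2\sqrt n,\ |W|\le2\sqrt n\}$. Gaussian concentration gives $\mathbb P(G^c)\le2e^{-n/2}$. Write $\zeta_j=\zeta_{h_j}$. On $G$,
$$K/3\le S\le3K,\qquad|U|\le2S\sqrt n,\qquad|N_{h_j}|\le10\cdot2^j\zeta_j\,Sn^{1/3}.$$
Put $\Lambda=(\widetilde U-U)/(Sn^{1/3})$. On $G$, the value $U$ lies in the clipping interval, so
$$|\widehat T-T|\le3Kn^{1/3}\min\{|\Lambda|,\,4n^{1/6}\}.\tag{6}$$

*Upper tail.* On $G$ we have $-B_{h_j}\le h_jn\le Sn^{1/3}$. Hence
$$\Lambda\le1+\max_j\,10\cdot2^j(\zeta_j-2\sqrt j).$$
For $t\ge2$, a union bound and the inequality $e^{-x^2}\le Cx^{-3}$ give
$$\mathbb P(\Lambda>t,\ G)\le\sum_{j\ge1}2e^{-4j}e^{-t^24^{-j}/400}\le Ct^{-3}\sum_{j\ge1}8^je^{-4j}\le Ct^{-3}.$$

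*Lower tail.* Let $160\le t\le4n^{1/6}$, and let $j$ be the largest integer with $80\cdot2^j\sqrt j\le t$. Then $1\le j\le\lceil\log_2n\rceil$ and $2^j\ge ct/\sqrt{\log t}$. On $G\cap\{\zeta_j\le2\sqrt j\}$, the $j$th term in the definition of $\widetilde U$ gives
$$-\Lambda\le\frac{3|B_{h_j}|}{Kn^{1/3}}+40\cdot2^j\sqrt j\le\frac{3|B_{h_j}|}{Kn^{1/3}}+\frac t2 .$$
Since $\mathbb E|B_{h_j}|\le CK4^{-j}n^{1/3}$, Markov's inequality yields
$$\mathbb P(\Lambda<-t,\ G)\le2e^{-4j}+C4^{-j}/t\le Ct^{-3}\log t .$$

*Conclusion.* By (6), after enlarging $C$ to cover bounded $t$,
$$\mathbb P\big(|\widehat T-T|>tKn^{1/3},\ G\big)\le Ct^{-3}\log t\qquad(t\ge2).$$
This probability is zero for $t\ge12n^{1/6}$. We always have $|\widehat T-T|\le(K+|\varepsilon|)(2\sqrt n+|\varepsilon|)$, so Cauchy–Schwarz gives
$$\mathbb E\big[|\widehat T-T|^q;\,G^c\big]\le C_q(K\sqrt n)^qe^{-n/4}\le C_qK^q.$$
Taking $q=3$ and applying Markov's inequality completes the tail bound. Integrating the tail on $G$ gives
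$$\mathbb E|\widehat T-T|^q\le C_q(Kn^{1/3})^q\Big(1+\int_2^{12n^{1/6}}t^{q-4}\log t\,dt\Big),$$
and the three moment bounds follow. ∎

## 5. The lower bounds

We combine Shannon's random coding with Le Cam's method of two priors. If the mean is a codeword, the residual from the nearest codeword can equal the noise. If the mean has a flat prior, the noise is essentially independent of that residual. These two explanations of the data cannot always be told apart.

**Lemma 3.** Let $d$ be large and $1\le w\le\frac14\log d$. There are points $\theta_1,\dots,\theta_L$ affinely spanning $\mathbb R^d$ and a compactly supported prior $\pi$ on $\mathbb R^d$ with the following properties. Define the disjoint sets
$$A_i=\big\{y:\ d\le|y-\theta_i|^2\le d+w,\quad|y-\theta_j|^2>d+\tfrac12\log d\ \text{ for all }j\ne i\big\}.$$
Let $A=\bigcup_iA_i$. Put $v(y)=y-\theta_i$ on $A_i$ and $v=0$ off $A$. Then, in the $d$-dimensional model:

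(i) Every statistic $D$ satisfies
$$\mathbb P_\pi\big(Y\in A,\ |\varepsilon|\le2\sqrt d,\ |D-\langle v(Y),\varepsilon\rangle|\ge d/2\big)\ge cw/\sqrt d.$$

(ii) $\mathbb P_\pi(Y\in A)\le Ce^{w/2}/\sqrt d$.

*Proof.* Let $\phi_*=(2\pi e)^{-d/2}$, the value of $\phi$ at radius $\sqrt d$. By Stirling's formula, a ball $\mathcal B_x$ of squared radius $d+x$, with $x\ge0$, satisfies
$$\phi_*\operatorname{vol}(\mathcal B_x)\le e^{x/2}/\sqrt d.\tag{7}$$
Stirling's formula also shows that the $\chi^2_d$ density is of order $d^{-1/2}$ on $[d,d+\log d]$. Hence $p_0:=\mathbb P(d\le\chi_d^2\le d+w)\asymp w/\sqrt d$.

Choose a cube $\Omega$ such that $L=\phi_*\operatorname{vol}\Omega$ is an integer exceeding $d$. Let $\Omega'$ be obtained by moving each face of $\Omega$ outward by $4\sqrt d$. Take $\Omega$ so large that $\operatorname{vol}\Omega'\le2\operatorname{vol}\Omega$. Draw $\theta_1,\dots,\theta_L$ independently and uniformly from $\Omega$. They affinely span $\mathbb R^d$ almost surely. Let $\pi_1$ be uniform on these points, let $\pi_0$ be uniform on $\Omega'$, and put $\pi=(\pi_0+\pi_1)/2$.

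Consider the following functions of the random points:
$$\alpha=\frac1L\sum_i\mathbb P_{\theta_i}(Y\in A_i),\qquad\alpha'=\mathbb P_{\pi_1}(Y\in A).$$
Condition on $\theta_i$ and the noise. The expected number of other points in a ball around $Y$ is at most $\phi_*$ times its volume. So (7) gives
$$\alpha\le p_0,\qquad\mathbb E\alpha\ge p_0(1-d^{-1/4})\ge p_0/2,\qquad\mathbb E\alpha'\le p_0+e^{w/2}/\sqrt d.$$
Thus $\alpha\ge p_0/4$ with probability at least $1/3$, whereas $\alpha'>4\mathbb E\alpha'$ with probability at most $1/4$. Fix spanning points with $\alpha\ge p_0/4$ and $\alpha'\le4\mathbb E\alpha'$.

Under $\pi_0$ the density of $Y$ is at most $1/\operatorname{vol}\Omega$. By (7), $\mathbb P_{\pi_0}(Y\in A)\le e^{w/2}/\sqrt d$. This proves (ii).

For (i), put $g(y)=\phi(y-\theta_i)/L$ on $A_i$. Then
$$\int_Ag=\alpha,\qquad g\le\phi_*/L\le2/\operatorname{vol}\Omega'.$$
Let $\psi(y)=\mathbb P(D\le d/2\mid Y=y)$, which does not depend on the prior.

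Under $\pi_1$, on the event $\{\mu=\theta_i,\ Y\in A_i\}$ we have $\varepsilon=v(Y)$. Then $\langle v(Y),\varepsilon\rangle\ge d$ and $|\varepsilon|\le2\sqrt d$. So the event in (i) has probability at least $\int_A\psi g$.

Under $\pi_0$, the density of $(Y,\varepsilon)$ at $(y,z)$ equals $\phi(z)/\operatorname{vol}\Omega'$ whenever $y\in A$ and $|z|\le2\sqrt d$. The set $\{z:|z|\le2\sqrt d,\ \langle v(y),z\rangle\le0\}$ has Gaussian measure at least $1/4$. So the event in (i) has probability at least $\frac18\int_A(1-\psi)g$.

The average of these two bounds is at least $\alpha/16\ge p_0/64$. ∎

### Proof of Theorem 1(b)

Take $d=n$, $w=1$, and $f(y)=y-n^{1/8}v(y)$. By Lemma 3(ii),
$$\mathbb E_\pi|r(Y)|^4\le n^{1/2}(n+1)^2\,\mathbb P_\pi(Y\in A)\le Cn^2.$$
Hence $\mathbb E_\pi\mathrm{Err}^2\le Cn^2$. Applying Lemma 3(i) to the statistic $n^{-1/8}(n-D)$ gives
$$\mathbb E_\pi(D-T)^2\ge n^{1/4}(n/2)^2\cdot cn^{-1/2}\ge c'n^{-1/4}\,\mathbb E_\pi\mathrm{Err}^2.$$
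The inequality between the outer terms therefore holds at some $\mu$. ∎

### Proof of Theorem 3

The upper bounds follow from Theorem 2(b) and (3). For all the lower bounds, it suffices to find a design and a prior under which every statistic $D$ satisfies
$$\mathbb P(|D-T|\ge c_\lambda n)\ge c_\lambda n^{-1/2}\log n.\tag{8}$$
We build a design on which best subset selection finds the nearest point $\theta_i$.

*The design.* Let
$$d=\Big\lfloor\frac{\lambda n}{2\lambda+4}\Big\rfloor,\qquad m=\lceil d/\lambda\rceil,\qquad k=n-d-1.$$
Then $k\ge2m$ for large $n$. Apply Lemma 3 with $w=\frac14\log d$.

Choose finitely many vectors $u_j$ that span $\mathbb R^k$ and are in general linear position, such that every $z$ with $|z|\le2\sqrt k$ lies within distance $1$ of some line $\mathbb Ru_j$.

For each $i\le L$, form a *group* $b_{i1},\dots,b_{im}\in\mathbb R^k$ by drawing $m$ independent standard Gaussian vectors and subtracting their average. Each group sums to zero, and each proper part of a group is jointly nondegenerate Gaussian. So, almost surely, any family of fewer than $2m$ of the vectors $u_j,b_{il}$ that contains no complete group is linearly independent. Fix such a realization.

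In $\mathbb R^n=\mathbb R\times\mathbb R^d\times\mathbb R^k$, let the columns of $X$ be
$$(0,0,u_j)\qquad\text{and}\qquad(\eta M,\ \eta\theta_i,\ b_{il}),$$
where $M,\eta>0$ are chosen below. This matrix has rank $n$.

Take $\mu=(M,\mu',0)$ with $\mu'\sim\pi$. Write $Y=(M+Z_0,\,Y',\,Z)$ and $\varepsilon'=Y'-\mu'$. The pair $(Z_0,Z)$ is standard Gaussian and independent of $(\mu',Y')$. Let
$$\mathcal E=\{Y'\in A,\ |Z_0|\le2,\ |Z|\le2\sqrt k\}.$$

*Residuals of small models.* Let $I$ be a set of fewer than $2m$ columns, and let $F_I\subset\mathbb R^k$ be the span of their third components. Such a set contains at most one complete group. We let $\eta\to0$ and then $M\to\infty$.

* Suppose $I$ contains no complete group. Its span converges to $\{0\}\times\{0\}\times F_I$ as $\eta\to0$. On $\mathcal E$, the limiting residual has norm at least $M-2$.
* Suppose $I$ contains group $j$. Replace one column of that group by the group sum divided by $m\eta$, which is $(M,\theta_j,0)$. This shows that the span converges to $\mathbb R(M,\theta_j,0)\oplus F_I$. The residual of $Y$ equals that of $Y-(M,\theta_j,0)=(Z_0,Y'-\theta_j,Z)$. As $M\to\infty$, it converges to $(0,\ Y'-\theta_j,\ Z-P_{F_I}Z)$, where $P_{F_I}$ is the orthogonal projection onto $F_I$.

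There are finitely many sets $I$, and $(Z_0,Y',Z)$ is bounded on $\mathcal E$. So these limits are uniform. Fix $M$ large and then $\eta$ small so that the following hold on $\mathcal E$. In the first case, the squared residual norm exceeds $4\lambda m$. In the second case, the residual vector and its squared norm are each within $1$ of their limits.

*The selected model.* Best subset selection minimizes the squared residual norm plus $2\lambda|I|$. Suppose that $\mathcal E$ holds and $Y'\in A_i$. Group $i$ together with a suitable $u_j$ has criterion at most
$$|Y'-\theta_i|^2+2\lambda m+2\lambda+2\ \le\ d+\tfrac14\log d+2\lambda m+2\lambda+2.\tag{9}$$
For large $n$, this is less than $4\lambda m$, because $\lambda m\ge d$. That excludes sets of at least $2m$ columns and sets without a complete group. It is also less than $d+\frac12\log d-1+2\lambda m$, which excludes every group $j\ne i$.

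Hence every optimal $I$ contains group $i$. Comparison with the left side of (9) gives $|Z-P_{F_I}Z|^2\le2\lambda+3$. Therefore
$$|r(Y)-(0,v(Y'),0)|\le1+\sqrt{2\lambda+3}\qquad\text{on }\mathcal E.$$
If also $|\varepsilon'|\le2\sqrt d$, then $|\varepsilon|\le2\sqrt n$. For large $n$ it follows that
$$|n-T-\langle v(Y'),\varepsilon'\rangle|\le C_\lambda\sqrt n\le d/4 .$$

Given $(Z_0,Z)$, the quantity $n-D$ is a statistic of $Y'$. The conditions on $(Z_0,Z)$ in $\mathcal E$ hold with probability at least $1/2$. Lemma 3(i) now gives $\mathbb P(|D-T|\ge d/4)\ge c\,d^{-1/2}\log d$, which is (8). ∎

## 6. Proof of Theorem 4

Let $u=n^{-1/2}(1,\dots,1)$, $\Pi=I_n-uu^\top$, and $X=\Pi+\eta uu^\top$ with $\eta>0$. This matrix is invertible and has equicorrelated columns.

*A limiting procedure.* Let $E_I$ be the coordinate subspace indexed by $I$. As $\eta\to0$, the span of a proper subset $I$ of the columns converges to $\Pi E_I$. The full set always spans $\mathbb R^n$.

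The criteria of distinct limiting subspaces tie only on a null set. So the residual converges almost everywhere to that of the procedure that selects among the limiting subspaces. All these residuals are bounded by $\sqrt{2\lambda n}$, so $\mathrm{df}(\mu)$ converges for each $\mu$. We first analyze the limiting procedure.

Define
$$V_0(y)=\min_{I\text{ proper}}\big\{\tfrac12\operatorname{dist}(\Pi y,\Pi E_I)^2+\lambda|I|\big\},$$
and note that
$$\operatorname{dist}(\Pi y,\Pi E_I)^2=\min_{t\in\mathbb R}\sum_{l\notin I}(y_l-t)^2 .$$
We have $V_0(y)\le\sum_l\min(y_l^2/2,\lambda)\le\lambda n$. Since $\sqrt{2V_0}$ is 1-Lipschitz, $V_0$ is $\sqrt{2\lambda n}$-Lipschitz. Put $\kappa=\mathbb E\min(\varepsilon_1^2/2,\lambda)<\lambda$. The pointwise bound and the Gaussian Poincaré inequality give
$$\mathbb EV_0(\varepsilon)\le\kappa n,\qquad\operatorname{Var}V_0(\varepsilon)\le2\lambda n.\tag{10}$$

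Take $\mu=\tau u$ and put $Z=\langle u,\varepsilon\rangle$. Then $V_0(Y)=V_0(\varepsilon)$. Let $I_0$ attain this minimum, and let $r_0$ be the residual of $\Pi\varepsilon$ from $\Pi E_{I_0}$. Up to a null set, the full model is selected on the event
$$\mathcal F=\{(\tau+Z)^2/2+V_0(\varepsilon)>\lambda n\}.$$
Since $r_0$ is an orthogonal projection of $\varepsilon$,
$$n-T=\mathbf 1_{\mathcal F^c}\big((\tau+Z)Z+|r_0|^2\big),\qquad|r_0|^2\le2\lambda n.\tag{11}$$

*The residual $r_0$ is large.* Let $\nu=(1-\kappa/\lambda)/3$. With probability tending to one, two things hold. First, by (10), $|I_0|\le V_0(\varepsilon)/\lambda\le(1-2\nu)n$. Second, by the Glivenko–Cantelli theorem, every interval of length $2\nu$ contains at most $\nu n$ coordinates of $\varepsilon$.

When both hold, for every $t$ at least $\nu n$ indices $l\notin I_0$ satisfy $|\varepsilon_l-t|>\nu$. Hence
$$\mathbb P(|r_0|^2\ge\nu^3n)\to1.\tag{12}$$

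*The transition has bounded width.* Let $\tau_0=\sqrt{2(\lambda n-\mathbb EV_0(\varepsilon))}$, so that $2(\lambda-\kappa)n\le\tau_0^2\le2\lambda n$. For $\mu_\pm=(\tau_0\pm a)u$, the event $\mathcal F$ is
$$\pm a+Z+\frac{V_0(\varepsilon)-\mathbb EV_0(\varepsilon)}{\tau_0}+\frac{(Z\pm a)^2}{2\tau_0}>0 .$$
By (10), the two middle terms have mean zero and variance bounded in terms of $\lambda$. For fixed $a$, the last term tends to zero in probability.

Put $\gamma=\nu^3/(4\nu^3+8\lambda)$. By Chebyshev's inequality there is $a=a(\lambda)>0$ such that, for large $n$,
$$\mathbb P_{\mu_+}(\mathcal F^c)\le\gamma,\qquad\mathbb P_{\mu_-}(\mathcal F)\le\gamma.$$
From (11) and (12), for large $n$,
$$\mathrm{df}(\mu_+)-\mathrm{df}(\mu_-)\ge(1-\gamma-o(1))\nu^3n-2\gamma\lambda n-O_\lambda(\sqrt n)\ge\nu^3n/2 .$$
For sufficiently small $\eta>0$, the same difference for best subset selection on $X$ is at least $\nu^3n/3$.

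Finally, $|\mu_+-\mu_-|=2a$. The two error probabilities of any test between these means sum to at least $2\Phi(-a)$, where $\Phi$ is the standard normal distribution function. So at one of the two means, any statistic misses df by at least $\nu^3n/6$ with probability at least $\Phi(-a)$. ∎
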